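# Fixed-radius averages and compact Toeplitz operators: a short proof by an energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zhang proved that, on a bounded strongly pseudoconvex domain with $C^2$ boundary, a Toeplitz operator with bounded symbol is compact if and only if the averages of the symbol over Bergman balls of one fixed radius vanish at the boundary. We give a short proof of their theorem in full generality. The main step is a one-radius uniqueness theorem on complex hyperbolic space. We prove it by calculus, starting from the observation that $\exp(-e^t\cosh^2 d(x,y))$ solves a damped wave equation.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded connected open set and let $dV$ be Lebesgue measure. Write $A^2(\Omega)$ for the Bergman space, $K_\Omega$ for its kernel, and $k_z=K_\Omega(\cdot,z)/K_\Omega(z,z)^{1/2}$. For a complex-valued $f\in L^\infty(\Omega)$, the Toeplitz operator and the Berezin transform are defined by
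$$
\langle T_fh,g\rangle=\int_\Omega fh\bar g\,dV\quad(h,g\in A^2(\Omega)),\qquad
\widetilde f(z)=\langle T_fk_z,k_z\rangle .
$$
We normalize the Bergman metric so that $v\in\mathbb C^n$ has squared length $\frac1{n+1}\sum_{j,k}\partial_j\bar\partial_k\log K_\Omega(z,z)\,v_j\bar v_k$ at $z$. Let $D(z,R)$ be the geodesic ball of radius $R$ about $z$, and put
$$
\mathcal A_Rf(z)=\frac1{V(D(z,R))}\int_{D(z,R)}f\,dV .
$$

**Theorem 1** (Ma–Zhang [MZ, Theorem 1]). *Let $n\ge1$ and let $\Omega\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. For $f\in L^\infty(\Omega)$ and each fixed $R>0$, the following are equivalent:*

* *(i) $T_f$ is compact on $A^2(\Omega)$;*
* *(ii) $\widetilde f(z)\to0$ as $z\to\partial\Omega$;*
* *(iii) $\mathcal A_Rf(z)\to0$ as $z\to\partial\Omega$.*

*In particular, (iii) holds for one radius if and only if it holds for every radius.*

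### Previous work

The equivalence of (i) and (ii) is due to Axler–Zheng [AZ] on the disc, Engliš [E] on the ball, and Wang–Xia [WX] on smoothly bounded strongly pseudoconvex domains.

The criterion (iii) was conjectured by Zhu and proved on the disc by Cao–He–Zhang [CHZ]. Their proof uses the fact that hyperbolic discs are Euclidean discs, which is special to $n=1$. It combines a Fourier cutoff with an energy estimate for the Euclidean Darboux equation.

For $n\ge2$, even on the ball, the only earlier proof I know is that of [MZ]. It rescales $\Omega$ to the Siegel domain and proves a one-radius uniqueness theorem there. For this it expands spherical means in radial Neumann eigenfunctions, proves a spectral gap, and applies a rigidity theorem for Laplace eigenfunctions. The rigidity theorem is deduced from the microlocal boundary value theory of Kashiwara–Oshima [KO]. An alternative proof [MZ, Appendix A] uses special Hermite expansions on the Heisenberg group and a singular differential equation in a negative Sobolev space. Compactness is then obtained from $\varepsilon$-nets, packing estimates and partitions of unity.

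### What is new

The contribution of this paper is a simpler proof of Theorem 1.

1. **Uniqueness (Section 2).** This is the main simplification. We integrate the function against an explicit kernel to get a solution of a damped wave equation. Differentiating along Heisenberg translations makes this solution vanish at time $-\infty$. An energy identity on a single ball, used twice, finishes the proof. No eigenfunction, spectral expansion, Fourier transform, boundary value theory or unique continuation theorem is needed.
2. **Scaling (Section 3).** We need only locally uniform convergence of the rescaled defining function and Hörmander's classical limit for $K_\Omega(z,z)$. This replaces the convexification step in [MZ] and the localization and kernel convergence results quoted there from [KY].
3. **Compactness (Section 4).** Montel's and Fubini's theorems replace the nets, packing estimates and partitions of unity.

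Hörmander's limit is the only result we use that is not textbook material.

I keep the outline of [MZ], namely the reduction to weak-$*$ limits of the rescaled symbol, together with its treatment of the Berezin transform and of rescaled balls. The observation that vanishing ball integrals give a Neumann condition also appears there, and its Appendix A likewise reduces to functions of the height alone. Energy estimates were used for the disc in [CHZ], with a different equation. The scaling method is Pinchuk's [P]. No result of [MZ] or [CHZ] is assumed. The other results of [MZ], such as those on the polydisc and a sharper form of Theorem 2 below, are not needed for Theorem 1 and are not revisited.

## 2. One-radius uniqueness on the Siegel domain

Write $x=(x',x_n)\in\mathbb C^{n-1}\times\mathbb C$; when $n=1$ the primed variables are absent. Put
$$
\rho(x,y)=\tfrac12(x_n+\bar y_n)-\langle x',y'\rangle,\qquad
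\rho(x)=\operatorname{Re}x_n-|x'|^2,
$$
and let $U=\{x:\rho(x)>0\}$ and $o=(0,1)$. The Cayley map $x\mapsto(2x',1-x_n)/(1+x_n)$ takes $U$ onto the unit ball and $o$ to $0$. The standard formulas for the ball (see [R, Chapters 2–4]) become
$$
K_U(x,y)=\frac{n!}{4\pi^n}\rho(x,y)^{-n-1},\qquad
\sigma(x,y):=\cosh^2d(x,y)=\frac{|\rho(x,y)|^2}{\rho(x)\rho(y)},
$$
where $d$ is the Bergman distance of $U$. We write $B(b,R)$ for its balls, and $\nabla,\Delta$ for the Riemannian gradient and Laplacian. The measure $d\mu=\rho^{-n-1}dV$ is a constant multiple of Riemannian volume.

Automorphisms of $U$ are isometries. Any two points are interchanged by an automorphism. The automorphisms fixing a point $b$ form a compact group that is transitive on each sphere about $b$.

In geodesic polar coordinates the volume density is $\sinh^{2n-1}d\,\cosh d$. Hence, for $\sigma=\sigma(\cdot,y)$,
$$
\tfrac14\Delta\,\psi(\sigma)=\sigma(\sigma-1)\psi''(\sigma)+\big((n+1)\sigma-1\big)\psi'(\sigma).\tag{1}
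$$
Since $T/(4\sigma(x,(0,T)))\to\rho(x)$ smoothly as $T\to\infty$, a limiting case of (1) is
$$
\tfrac14\Delta\,h(\rho)=\rho^2h''(\rho)+(1-n)\rho h'(\rho).\tag{2}
$$

**Theorem 2.** *Let $R>0$ and $F\in L^\infty(U)$. If $\int_{B(b,R)}F\,dV=0$ for every $b\in U$, then $F=0$ almost everywhere.*

The proof consists of two applications of the following lemma.

**Lemma 3.** *Let $c=c(t)\ge0$ be smooth. Let $v(x,t)$ be a smooth real function on $U\times\mathbb R$ such that*

* *(a) $\frac14\Delta v=\partial_t(\partial_tv+cv)$;*
* *(b) $\int_{B(b,R)}v(\cdot,t)\,d\mu=0$ for all $b$ and $t$;*
* *(c) $\partial_tv+cv\to0$ and $\nabla v\to0$ as $t\to-\infty$, locally uniformly in $U$.*

*Then $v=0$.*

*Proof.* Fix $b$ and put $B=B(b,R)$. Average $v$ over the automorphisms fixing $b$. This preserves (a), (c), the integral over $B$ and the value at $b$. So it suffices to show that $v(b,t)=0$ when $v$ is radial about $b$.

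Put $P=\partial_tv+cv$. Then $\int_BP\,d\mu=0$, so $\int_B\Delta v\,d\mu=4\partial_t\int_BP\,d\mu=0$. The normal derivative of $v$ is constant on $\partial B$, so it vanishes by the divergence theorem. Let
$$
\mathcal E(t)=\frac12\int_B\big(4P^2+|\nabla v|^2\big)\,d\mu .
$$
By (a) and Green's formula,
$$
\mathcal E'(t)=\int_B\big(P\,\Delta v+\nabla v\cdot\nabla(P-cv)\big)\,d\mu=-c\int_B|\nabla v|^2\,d\mu\le0 .
$$
Also $\mathcal E\ge0$, and $\mathcal E(t)\to0$ as $t\to-\infty$ by (c). Hence $\mathcal E\equiv0$. Thus $v(\cdot,t)$ is constant on $B$. Its integral over $B$ vanishes, so $v(b,t)=0$. ∎

*Proof of Theorem 2.* We may assume that $F$ is real. Define
$$
\Gamma_t(x,y)=\exp\big(-e^t\sigma(x,y)\big),\qquad
u(x,t)=u_F(x,t)=\int_U\Gamma_t(x,y)F(y)\,dV(y).
$$
For fixed $\xi\in\mathbb C^{n-1}$ and $\beta\in\mathbb R$, the Heisenberg translations
$$
\tau_s(x)=\big(x'+s\xi,\ x_n+2s\langle x',\xi\rangle+s^2|\xi|^2+is\beta\big),\qquad s\in\mathbb R,
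$$
form a one-parameter group of automorphisms of $U$ preserving $\rho(x)$ and $dV$. Let $Z$ be its generator, so that $Z^m\varphi(x)=\partial_s^m\varphi(\tau_sx)|_{s=0}$.

**Step 1: a kernel estimate.** For $y\in U$ put
$$
N=N(y)=|\rho(o,y)|=\tfrac12|1+y_n|,\qquad q=e^t\sigma(o,y).
$$
Each of $1$, $|y_n|$, $|y'|^2$ and $\rho(y)$ is at most $2N$. In particular $q=e^tN^2/\rho(y)\ge e^tN/2$. Moreover,
$$
\int_UN^{-2n-2}\,dV<\infty,\tag{3}
$$
because $K_U(\cdot,o)\in L^2(U)$.

Let $E\subset U$ be compact, let $m\ge0$, and let $\partial^\gamma$ be any real partial derivative in $(x,t)$, of any order. We claim that there are $C,\kappa>0$ such that, with $Z$ acting in $x$,
$$
|\partial^\gamma Z^m\Gamma_t(x,y)|\le C\,N^{-m/2}\,q^{\min(m,1)}e^{-\kappa q}
\qquad(x\in E,\ y\in U,\ t\in\mathbb R).\tag{4}
$$
To see this, note that
$$
\frac{\rho(\tau_{s\sqrt N}\,x,\,y)}N=\frac{\rho(x,y)}N+s\,\frac{\langle x',\xi\rangle-\langle\xi,y'\rangle+i\beta/2}{\sqrt N}+\frac{s^2|\xi|^2}2
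$$
is a polynomial in $(x,s)$ whose coefficients are bounded uniformly in $y$. Let $\Phi_y(x,s)$ be its squared modulus divided by $\rho(x)$. Then
$$
\Gamma_t(\tau_{s\sqrt N}\,x,\,y)=e^{-q\Phi_y(x,s)}.\tag{5}
$$
For $x\in E$ and $s=0$, the function $\Phi_y$ and each of its derivatives are bounded uniformly in $y$. By the triangle inequality,
$$
\Phi_y(x,0)=\sigma(x,y)/\sigma(o,y)\ge e^{-2d(o,x)}\ge2\kappa\qquad(x\in E)
$$
for some $\kappa>0$.

Apply $\partial^\gamma\partial_s^m$ to (5) at $s=0$, noting that $\partial_tq=q$. The left side becomes $N^{m/2}\partial^\gamma Z^m\Gamma_t$. The right side becomes $e^{-q\Phi_y}$ times a polynomial in $q$ with bounded coefficients, and this polynomial has no constant term if $m\ge1$. This proves (4).

For $m=0$ the bound (4) is $O(N^{-2n-2})$ locally uniformly in $t$, since $q\ge e^tN/2$. By (3), $u$ is smooth and may be differentiated under the integral. On each compact subset of $U\times\mathbb R$ we also get
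$$
|\partial^\gamma u_F|\le C_\gamma\|F\|_\infty,\qquad\text{with $C_\gamma$ independent of }F\in L^\infty(U).\tag{6}
$$

**Step 2: $u$ satisfies (a), with $c=n+e^t$, and (b).** Write $\theta=e^t\sigma(x,y)$, so that $\partial_t\Gamma_t=-\theta\Gamma_t$ and $\partial_t^2\Gamma_t=(\theta^2-\theta)\Gamma_t$. By (1),
$$
\tfrac14\Delta_x\Gamma_t=\big(\theta^2-e^t\theta-(n+1)\theta+e^t\big)\Gamma_t
=\partial_t\big(\partial_t\Gamma_t+(n+e^t)\Gamma_t\big).
$$
This gives (a).

The function $I(b,y)=\int_{B(b,R)}\Gamma_t(x,y)\,d\mu(x)$ is unchanged when an automorphism is applied to both $b$ and $y$. Some automorphism interchanges these points, so $I(b,y)=I(y,b)$. Therefore
$$
\int_{B(b,R)}u\,d\mu=\int_UI(y,b)F(y)\,dV(y)
=\int_U\Gamma_t(x,b)\Big(\int_{B(x,R)}F\,dV\Big)d\mu(x)=0 .
$$
Fubini's theorem applies because the first integral is finite when $F$ is replaced by $1$. This gives (b).

**Step 3: $u$ depends only on $\rho(x)$ and $t$.** Let $m=4n+4$ and $v=Z^mu$. The $\tau_s$ are isometries, so $u(\tau_sx,t)$ satisfies (a) and (b) for each $s$. Differentiating in $s$ shows that $v$ does too. By (3), (4) and dominated convergence,
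$$
\sup_{x\in E}|\partial^\gamma v(x,t)|\le C\|F\|_\infty\int_UN^{-2n-2}\,qe^{-\kappa q}\,dV\longrightarrow0\qquad(t\to-\infty).
$$
So (c) holds, and Lemma 3 gives $Z^mu=0$.

Thus $s\mapsto u(\tau_sx,t)$ is a polynomial. It equals $u_{F\circ\tau_s}(x,t)$, so it is bounded by (6), and hence it is constant. Every $x\in U$ has the form $\tau_1(0,\rho(x))$ for suitable $\xi$ and $\beta$. Hence $u(x,t)=u((0,\rho(x)),t)$.

**Step 4: $u=0$.** Fix $t_0$ and write $u(x,t_0)=h(\rho(x))$. The dilations $\Lambda_tx=(e^{t/2}x',e^tx_n)$ are automorphisms of $U$ with real Jacobian $e^{(n+1)t}$. This time put
$$
v(x,t)=e^{-nt}u(\Lambda_tx,t_0)=e^{-nt}h\big(e^t\rho(x)\big)=e^{t}\,u_{F\circ\Lambda_t}(x,t_0).
$$
The first expression shows that $v$ satisfies (b). The second shows that
$$
\partial_tv+nv=\rho(x)\,\frac{\partial v}{\partial(\operatorname{Re}x_n)}
$$
and, by (2), that $v$ satisfies (a) with $c=n$. The third, with (6), shows that the first derivatives of $v$ in $x$ are $O(e^t)$ on compact subsets of $U$. So (c) holds, and Lemma 3 gives $v=0$. Since $t_0$ was arbitrary, $u=0$.

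**Step 5: $F=0$.** Fix $x$, and push the finite signed measure $e^{-\sigma(x,y)}F(y)\,dV(y)$ forward to $[0,1]$ by $y\mapsto e^{-\sigma(x,y)}$. The moments of the image are $u(x,\log j)=0$ for $j=1,2,\dots$, so the image is zero by Weierstrass's theorem. Hence $\int_{B(x,s)}F\,dV=0$ for all $x$ and all $s>0$. Lebesgue's differentiation theorem gives $F=0$ almost everywhere. ∎

## 3. Scaling

From now on $\Omega$ and $f$ are as in Theorem 1. Given $p\in\partial\Omega$, choose a $C^2$ function $r$ near $p$ such that $\Omega=\{r>0\}$ there and $|\operatorname{grad}r(p)|=1$. Here $\operatorname{grad}$ is the Euclidean gradient, regarded as a vector in $\mathbb C^n$.

For $a$ near $p$, let $H_a$ be the Hermitian orthogonal complement of $\operatorname{grad}r(a)$. The Levi form $-\sum\partial_j\bar\partial_kr(a)v_j\bar v_k$ is positive definite on $H_a$. Let $\ell(p)$ be the product of its eigenvalues on $H_p$, with $\ell(p)=1$ if $n=1$.

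**Hörmander's theorem** [H, Theorem 3.5.1]. *As $z\to p$ in $\Omega$,*
$$
\operatorname{dist}(z,\partial\Omega)^{n+1}K_\Omega(z,z)\longrightarrow\frac{n!}{4\pi^n}\,\ell(p).\tag{7}
$$

The hypotheses in [H] are that the boundary is $C^2$ near $p$ and strongly pseudoconvex at $p$, and that $\bar\partial:L^2(\Omega)\to L^2_{(0,1)}(\Omega)$ has closed range. The last condition holds on every bounded pseudoconvex domain [H, Section 2.2]. For $n=1$, (7) also follows by comparing $\Omega$ with an inner tangent disc and with the exterior of an outer one. Since $|\operatorname{grad}r(p)|=1$, we may replace the distance in (7) by $r(z)$.

Let $a_j\to p$ in $\Omega$ and put $\varepsilon_j=r(a_j)$. Let $A_j$ be a matrix whose first $n-1$ columns are a Levi-orthonormal basis of $H_{a_j}$ and whose last column is $\operatorname{grad}r(a_j)/|\operatorname{grad}r(a_j)|^2$. The $A_j$ are bounded and $|\det A_j|^2\to1/\ell(p)$. Taylor's formula gives, uniformly in $j$ as $\zeta\to0$,
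$$
r(a_j+A_j\zeta)=\varepsilon_j+\operatorname{Re}\zeta_n-|\zeta'|^2+\operatorname{Re}Q_j(\zeta')+O(|\zeta||\zeta_n|)+o(|\zeta|^2),
$$
where the $Q_j$ are holomorphic quadratic forms with bounded coefficients. Define
$$
G_j(x)=a_j+A_j\big(\sqrt{\varepsilon_j}\,x',\ \varepsilon_j(x_n-1-Q_j(x'))\big).
$$
This is a biholomorphism of $\mathbb C^n$ with $G_j(o)=a_j$ and constant real Jacobian $J_j=\varepsilon_j^{n+1}|\det A_j|^2$. Substitution shows that
$$
G_j\to p,\qquad \varepsilon_j^{-1}\,r\circ G_j\to\rho\qquad\text{locally uniformly on }\mathbb C^n.\tag{8}
$$
In particular, every compact subset of $U$ lies in $\Omega_j=G_j^{-1}(\Omega)$ for large $j$. The Bergman kernel and Bergman balls of $\Omega_j$ are
$$
K_j(x,y)=J_jK_\Omega(G_jx,G_jy),\qquad B_j(b,s)=G_j^{-1}D(G_jb,s).
$$
Let $k^j_b$ and $k^U_b$ be the normalized kernels of $\Omega_j$ and $U$, extended by zero to $\mathbb C^n$.

**Lemma 4.** *We have $K_j\to K_U$ locally uniformly on $U\times U$. For $b\in U$ and $0<\delta<s$,*
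$$
B(b,s-\delta)\subset B_j(b,s)\subset B(b,s+\delta)\qquad\text{for large }j.\tag{9}
$$
*Moreover, $\mathbf 1_{B_j(b,s)}\to\mathbf 1_{B(b,s)}$ and $|k_b^j|^2\to|k_b^U|^2$ in $L^1(\mathbb C^n)$.*

*Proof.* By (7) and (8), $K_j(x,x)\to\frac{n!}{4\pi^n}\rho(x)^{-n-1}=K_U(x,x)$ locally uniformly on $U$. The $K_j$ are holomorphic in $(x,\bar y)$ and satisfy $|K_j(x,y)|^2\le K_j(x,x)K_j(y,y)$, so they form a normal family. A function holomorphic in $(x,\bar y)$ is determined by its values on the diagonal. Hence $K_j\to K_U$ locally uniformly, with all derivatives.

It follows that, on the compact set $\overline{B(b,s+\delta)}$, the Bergman metrics of $\Omega_j$ and $U$ agree up to a factor $1+o(1)$. The geodesics of $U$ starting at $b$ give the first inclusion in (9). A path from $b$ that leaves $B(b,s+\delta)$ has $\Omega_j$-length at least $(1-o(1))(s+\delta)>s$ up to its first exit. This gives the second inclusion. Spheres have measure zero, so the indicators converge in $L^1$.

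Finally, $|k_b^j|^2$ and $|k_b^U|^2$ are probability densities, and the former converge to the latter pointwise on $U$. Their $L^1$ distance equals $2\int_U(|k_b^U|^2-|k_b^j|^2)^+\,dV$, which tends to zero by dominated convergence. ∎

Extend $f$ by zero to $\mathbb C^n$. If $f\circ G_j$ converges weak-$*$ in $L^\infty(\mathbb C^n)$, call $(a_j)$, together with the maps $G_j$, a *scaled sequence*. The restriction $F\in L^\infty(U)$ of the limit is its *profile*. Every sequence tending to $\partial\Omega$ has a scaled subsequence. Thus any boundary limit can be verified along scaled sequences.

Along a scaled sequence,
$$
\int(f\circ G_j)\,\varphi_j\,dV\to\int_UF\varphi\,dV
\qquad\text{if }\varphi_j\to\varphi\text{ in }L^1(\mathbb C^n)\text{ and }\varphi=0\text{ off }U.\tag{10}
$$
Since $J_j$ is constant, Lemma 4 and (10) give, for every $b\in U$,
$$
\mathcal A_Rf(G_jb)\to\frac1{V(B(b,R))}\int_{B(b,R)}F\,dV,\qquad
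\widetilde f(G_jb)\to\int_UF\,|k_b^U|^2\,dV.\tag{11}
$$

## 4. Proof of Theorem 1

We show that each of (i), (ii) and (iii) is equivalent to the following condition:

* (0) every profile of $f$ is zero.

**(0) implies (ii) and (iii).** Take $b=o$ in (11).

**(iii) implies (0).** Let $F$ be a profile. For every $b\in U$ we have $G_jb\to p\in\partial\Omega$, so (11) gives $\int_{B(b,R)}F\,dV=0$. By Theorem 2, $F=0$.

**(ii) implies (0).** In the same way, $\int_UF|k_b^U|^2\,dV=0$ for every $b\in U$. The Cayley map carries $F$ to a bounded function $F_1$ on the unit ball $\mathbb B$ satisfying
$$
\int_{\mathbb B}F_1(\zeta)\,|1-\langle\zeta,w\rangle|^{-2n-2}\,dV(\zeta)=0\qquad(w\in\mathbb B).
$$
The Taylor coefficient of $\bar w^\alpha w^\beta$ at $w=0$ is a positive multiple of $\int_{\mathbb B}F_1\zeta^\alpha\bar\zeta^\beta\,dV$. All these moments therefore vanish, and $F_1=0$ by Weierstrass's theorem.

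**(i) implies (ii).** It suffices to show that $k_{a_j}\to0$ weakly along scaled sequences. For $h\in A^2(\Omega)$ and compact $E\subset U$,
$$
|\langle h,k_{a_j}\rangle|\le\|h\|_{L^2(G_jE)}+\|h\|\,\|k_o^j\|_{L^2(\mathbb C^n\setminus E)} .
$$
The first term tends to zero because $V(G_jE)\to0$. By Lemma 4 the second tends to $\|h\|\,\|k_o^U\|_{L^2(U\setminus E)}$, which is arbitrarily small for large $E$.

**(0) implies (i).** We dominate the form of $T_f$ by a weight that vanishes at the boundary.

Put $d\lambda(a)=K_\Omega(a,a)\,dV(a)$ and $\omega_s(z)=\lambda(D(z,s))$. Along a scaled sequence, $\omega_s(a_j)=\int_{B_j(o,s)}K_j(x,x)\,dV$. Hence Lemma 4 and (8) show that, as $z\to\partial\Omega$,
$$
\omega_s(z)\to c_s:=\int_{B(o,s)}K_U(x,x)\,dV\in(0,\infty),\qquad
\operatorname{diam}_{\mathrm{Euc}}D(z,s)\to0.\tag{12}
$$
For compact $E\subset\Omega$, the set $\bigcup_{a\in E}D(a,s)=\{z:D(z,s)\cap E\ne\emptyset\}$ is therefore relatively compact in $\Omega$. So $\omega_s$ is bounded on compact sets, and by (12) it is bounded on $\Omega$.

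Let $\eta(a)\le\|f\|_\infty$ be the least constant such that
$$
\Big|\int_{D(a,1)}fh\bar g\,dV\Big|\le\eta(a)\int_{D(a,4)}\big(|h|^2+|g|^2\big)\,dV\qquad(h,g\in A^2(\Omega)).\tag{13}
$$
The function $\eta$ is measurable, since a countable dense set of pairs $(h,g)$ determines it.

We claim that $\eta(a)\to0$ as $a\to\partial\Omega$. Otherwise there are a scaled sequence $(a_j)$ and $h_j,g_j\in A^2(\Omega)$ with
$$
\int_{D(a_j,4)}\big(|h_j|^2+|g_j|^2\big)\,dV=1,\qquad
\inf_j\Big|\int_{D(a_j,1)}fh_j\bar g_j\,dV\Big|>0 .
$$
By (9), the holomorphic functions $\hat h_j=J_j^{1/2}\,h_j\circ G_j$ and $\hat g_j=J_j^{1/2}\,g_j\circ G_j$ have norm at most $1$ in $L^2(B(o,3),dV)$ for large $j$. By Montel's theorem we may assume that they converge uniformly on $B(o,2)$. By Lemma 4, $\varphi_j=\hat h_j\overline{\hat g_j}\,\mathbf 1_{B_j(o,1)}$ then converges in $L^1$ to a function vanishing off $B(o,1)$. The profile is zero, so (10) gives
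$$
\int_{D(a_j,1)}fh_j\bar g_j\,dV=\int(f\circ G_j)\,\varphi_j\,dV\to0 .
$$
This contradiction proves the claim.

Since $z\in D(a,1)$ if and only if $a\in D(z,1)$, Fubini's theorem gives
$$
c_1\langle T_fh,g\rangle=\int_\Omega(c_1-\omega_1)fh\bar g\,dV+\int_\Omega\Big(\int_{D(a,1)}fh\bar g\,dV\Big)d\lambda(a).
$$
Using (13) and Fubini's theorem again, we obtain
$$
c_1|\langle T_fh,g\rangle|\le\int_\Omega W\big(|h|^2+|g|^2\big)\,dV,\qquad
W(z)=\|f\|_\infty|c_1-\omega_1(z)|+\int_{D(z,4)}\eta\,d\lambda .\tag{14}
$$
The weight $W$ is bounded. By (12) and the claim, it tends to zero at $\partial\Omega$.

Now let $h_i\to0$ weakly in $A^2(\Omega)$, and put $g_i=T_fh_i$. Both sequences are weakly null, so they are bounded in norm and tend to zero uniformly on compact subsets of $\Omega$. With $h=h_i$ and $g=g_i$, the right side of the inequality in (14) therefore tends to zero, while the left side is $c_1\|T_fh_i\|^2$. Hence $T_f$ is compact.

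This proves all the equivalences. Condition (i) does not involve $R$, so the last assertion of Theorem 1 follows. ∎
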